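# An elementary proof of the presentation of the refined pre-Bloch group of a local ring with residue field $\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchinson recently gave a presentation of the refined pre-Bloch group of a local ring with residue field $\mathbb F_2$. We prove his theorem without topology or homological algebra. A change of basis among the six orderings of a triangle makes the boundary map block diagonal. Its kernel can then be read off, and the inverse of the presentation map can be written down. The same argument gives a shorter presentation.

## 1. Known results and what is new

Cuitun Coronado and Hutchinson [1] defined the refined pre-Bloch group $\mathcal{RP}(A)$ and the pre-Bloch group $\mathcal P(A)$ of any commutative ring $A$. For local rings whose residue field has at least four elements, these groups have the classical five-term presentations. For residue field $\mathbb F_2$ the classical generators do not exist. Hutchinson [2, Theorem 6.10] found a presentation in that case, restated as Theorem 1 below.

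His proof is the only one we know of; the sequel [3] quotes its ingredients from [2]. It has four stages:

1. Determine the homotopy type of the clique complex of a complete multipartite graph (Appendix A).
2. Compare nondegenerate chains with all ordered chains by a long exact sequence, and compute the image of the connecting map (§3).
3. Present that image as an abelian group (§3.3), and then as a $\mathrm{PGL}_2(A)$-module (§4).
4. Compute the action on octahedra, present the $\mathrm{PGL}_2(A)$-module of all 2-cycles, and take coinvariants (§6).

**What is new.** We give a short, self-contained proof of the full theorem.

- Stages 1 and 2 and the first half of stage 3 are replaced by one change of basis (Lemma 2). It directly yields the decomposition reached in [2, Corollary 3.17 and Proposition 6.1].
- The module presentations are replaced by an explicit inverse map.
- As a by-product, the two long families of relations can be replaced by two symmetry relations with no auxiliary parameter (Theorem 3).

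The generating cycles and the identities among them come from [1, 2], and we verify all the identities we use. Writing cycles as graded commutators of words is an idea found in Miller and Wilson [4, §2.3]. No result of these papers is assumed.

## 2. The theorem

Let $A$ be a commutative local ring with maximal ideal $M$ and $A/M=\mathbb F_2$. Put $R=\mathbb Z[A^\times/(A^\times)^2]$, and write $\langle u\rangle\in R$ for the class of a unit $u$. Put $G=\mathrm{GL}_2(A)/A^\times$, and write $\langle g\rangle=\langle\det g\rangle$ for $g\in G$.

A *point* $a/b$ is a unimodular row $(a,b)$ up to multiplication by a unit. We write $a=a/1$ and $\infty=1/0$. The *colour* of a point is its reduction in $\mathbb P^1(\mathbb F_2)$. The three colour classes are
$$T_\infty=\{1/m: m\in M\},\qquad T_0=M,\qquad T_1=A^\times .$$
The determinant $d(x,y)$ of rows representing $x$ and $y$ is a unit exactly when $x$ and $y$ have different colours. The group $G$ acts on points by right multiplication, written $x\mapsto x^g$, and permutes the colour classes.

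Let $L_k$ be the free abelian group on the $(k+1)$-tuples of points of pairwise different colours, and let
$$Z=\ker(\partial:L_2\to L_1),\qquad \partial(x,y,z)=(y,z)-(x,z)+(x,y).$$
By definition, $\mathcal{RP}(A)=Z_{\mathrm{SL}_2(A)}$ and $\mathcal P(A)=Z_G$ are the groups of coinvariants. The first is an $R$-module: $\langle g\rangle$ sends the class of $c$ to the class of $c^g$.

The presentation involves symbols $\psi_i(u)$, for $i=1,2$ and $u\in A^\times$, and some abbreviations. If $x,y,a$ have different colours and $b$ has the colour of $a$, put
$$\Delta(x,y,a)=\langle d(x,y)d(y,a)d(a,x)\rangle,\qquad 
\psi_i(x,y;a,b)=\Delta(x,y,a)\,\psi_i\!\left(\frac{d(x,a)d(y,b)}{d(x,b)d(y,a)}\right).$$
These do not depend on the representing rows.

An *octahedron* is an array $\mathcal O=\begin{pmatrix}x_1&y_1&z_1\\x_2&y_2&z_2\end{pmatrix}$ of points whose three columns lie in the three colour classes, in any order. Put
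$$\psi_1(\mathcal O)=\sum_{j,k=1}^2(-1)^{j+k}\psi_1(x_j,y_k;z_1,z_2),\qquad
\psi_2(\mathcal O)=\sum_{j,k=1}^2(-1)^{j+k}\psi_2(y_j,z_k;x_1,x_2).$$
Write $(12)\mathcal O$ and $(13)\mathcal O$ for the octahedra obtained by interchanging the indicated columns.

**Theorem 1 (Hutchinson).** *Let $W\subset A^\times$ be any set that generates $A$ additively. The $R$-module $\mathcal{RP}(A)$ has the following presentation.*

*The generators are $D$, the $\psi_i(u)$, and symbols $[1/m,n,u]$, for $i\in\{1,2\}$, $m,n\in M$ and $u\in A^\times$. By convention $[1/m,n,u]=0$ if $m=0$, $n=0$ or $u=1$.*

*The relations, for all such $i,m,n,u$, all $v\in A^\times$ and all $w\in W$, are:*

**(a)** $\psi_i(uv)=\langle u\rangle\psi_i(v)+\psi_i(u)$.

**(b)** $\langle-1\rangle D=D$ *and* $\langle-1\rangle\psi_i(u)=\psi_i(u^{-1})$.

**(c)** $(\langle u\rangle-1)D=\psi_1(u)-\psi_2(u)$.

**(d)** $3D=0$.

**(e)** *With $n'=\frac n{1+nw}$ and* $\mathcal O=\begin{pmatrix}\frac1{1+w}&0&\frac1w\\ \frac u{1+uw}&n'&\frac1{w+m}\end{pmatrix}$,
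$$\begin{aligned}
\left[\tfrac1m,n,u\right]={}&\left[\tfrac1{1+w},n',\tfrac1{w+m}\right]-\left[\tfrac1{1+w},n',\tfrac1w\right]+\left[\tfrac u{1+uw},n',\tfrac1w\right]-\left[\tfrac u{1+uw},n',\tfrac1{w+m}\right]\\
&+\psi_1(\mathcal O)-\psi_2((12)\mathcal O)+\psi_1((13)\mathcal O).
\end{aligned}$$

**(f)** *With $x'=\frac{1+mw}m$ and* $\mathcal O'=\begin{pmatrix}\infty&1+w&w\\x'&u+w&n+w\end{pmatrix}$,
$$\begin{aligned}
\left[\tfrac1m,n,u\right]={}&[x',u+w,w]-[x',u+w,n+w]+[x',1+w,n+w]-[x',1+w,w]\\&+\psi_2(\mathcal O').
\end{aligned}$$

**(g)** $\langle v\rangle[1/m,n,u]=[v/m,vn,vu]-[v/m,vn,v]$.

The convention on zero symbols is that of [2]. It is also forced by the relations: (a) gives $\psi_i(1)=0$, and one then takes $m=0$ in (e), $n=0$ in (f), and $v=1$ in (g).

## 3. The proof

We write tuples as words, $xyz=(x,y,z)$, and compute in the free associative ring on the set of points. There a point given by a ring element is underlined, so that $\underline u-\underline1$ is a formal difference of two points. Put $\alpha\circ\beta=\alpha\beta+\beta\alpha$.

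An *edge* is an unordered pair of points of different colours. A word is *sorted* if its colours increase in the order $T_\infty<T_0<T_1$.

### Step 1. The cycles

For $x,y,z$ of different colours, the definition of $\partial$ gives
$$\partial\big((x\circ y)z\big)=x\circ y=\partial\big(z(x\circ y)\big).$$
Hence $C(x,y;z)=(x\circ y)z-z(x\circ y)$ is a cycle, symmetric in $x$ and $y$. Moreover
$$C(x,y;z)+C(y,z;x)+C(z,x;y)=0,\tag{1}$$
because each ordering of $x,y,z$ occurs once with each sign. For a sorted word $xyz$ put
$$B(x,y,z)=(x-\infty)(y-\underline0)(z-\underline1).$$

**Lemma 2.** *We have $Z=H\oplus S\oplus K$, where:*

- *$H$ has as a basis the $B(x,y,z)$ with $xyz$ sorted, $x\ne\infty$, $y\ne0$ and $z\ne1$;*
- *$S=\bigoplus S_{xy}$, summed over the edges $\{x,y\}$, and $S_{xy}$ consists of the sums $\sum_a n_a(x\circ y)a$, over points $a$ of the third colour, with $\sum_a n_a=0$;*
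- *$K$ has as a basis the $C(x,y;z)$ and $C(x,z;y)$ with $xyz$ sorted.*

*Proof.* List the six orderings of a sorted word as
$$xyz,\quad yxz,\quad yzx,\quad zyx,\quad zxy,\quad xzy.$$
The first word and the five sums of neighbouring words form a basis of the group that the six words span. These sums are
$$(x\circ y)z,\quad y(x\circ z),\quad (y\circ z)x,\quad z(x\circ y),\quad (x\circ z)y.$$
Replace the second sum by the fifth minus the second, and the fourth by the first minus the fourth. Doing this for every sorted word gives a basis of $L_2$ with three kinds of elements:

| Basis element | Boundary |
|---|---|
| $xyz$, sorted | $yz-xz+xy$ |
| $(x\circ y)a$, for any edge $\{x,y\}$ and any $a$ of the third colour | $x\circ y$ |
| $C(x,y;z)$ and $C(x,z;y)$, for $xyz$ sorted | $0$ |

The sorted two-letter words and the elements $x\circ y$ together form a basis of $L_1$. So a chain is a cycle if and only if its component of each kind is a cycle. The cycles of the second and third kinds are visibly $S$ and $K$.

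A chain $c=\sum n_{xyz}\,xyz$ of the first kind is a cycle if and only if summing $n_{xyz}$ over any one index, with the other two fixed, gives zero. Each $B(x,y,z)$ has this property. Conversely, the property implies
$$c=\sum n_{xyz}B(x,y,z).$$
Indeed, each of the seven terms of $B(x,y,z)$ other than $xyz$ is independent of at least one index, and so contributes zero to the sum. Finally, $B(x,y,z)=0$ if $x=\infty$, $y=0$ or $z=1$. The remaining $B(x,y,z)$ are linearly independent, since each is the only one that contains its word $xyz$. ∎

### Step 2. The relations hold

The generators $D$, $\psi_1(u)$, $\psi_2(u)$ and $[x,y,z]$ stand for the classes of the cycles
$$\mathbf D=C(\infty,\underline0;\underline1),\quad 
\Psi_1(u)=(\infty\circ\underline0)(\underline u-\underline1),\quad
\Psi_2(u)=(\underline u-\underline1)(\infty\circ\underline0),\quad B(x,y,z).$$

Let $x,y,a$ have different colours. Representing rows satisfy $a=\lambda x+\mu y$ with $\lambda,\mu$ units. The matrix $g$ with rows $\lambda x$ and $\mu y$ carries $(\infty,0,1)$ to $(x,y,a)$. Any point $b$ of the colour of $a$ is then $u^g$ for a unit $u$. Right multiplication by $g$ multiplies every determinant $d(\cdot,\cdot)$ by $\det g$. Evaluating at $(\infty,0,1,u)$ therefore gives $\Delta(x,y,a)=\langle g\rangle$ and $\psi_i(x,y;a,b)=\langle g\rangle\psi_i(u)$. Also
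$$C(x,y;a)=\mathbf D^g,\qquad (x\circ y)(b-a)=\Psi_1(u)^g,\qquad (b-a)(x\circ y)=\Psi_2(u)^g.\tag{2}$$

Now let an octahedron $\mathcal O$ have *column differences* $\alpha=x_2-x_1$, $\beta=y_2-y_1$ and $\gamma=z_2-z_1$. Expanding $\alpha\circ\beta$ and $\beta\circ\gamma$ and using (2), we find:

> $(*)$ The cycles $(\alpha\circ\beta)\gamma$ and $\alpha(\beta\circ\gamma)$ are signed sums of four translates $\Psi_i(u)^g$. Replacing each translate by $\langle g\rangle\psi_i(u)$ gives $\psi_1(\mathcal O)$ and $\psi_2(\mathcal O)$ respectively.

We use the matrices
$$\tau_v=\begin{pmatrix}v&0\\0&1\end{pmatrix},\ \ 
\omega=\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \ 
\rho=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\ \ 
E_{12}(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\ \ 
E_{21}(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.$$
They send a point $t$ to $vt$, $1/t$, $1/(1-t)$, $t/(1+tw)$ and $t+w$ respectively. Their determinants are $v,-1,1,1,1$. The following identities hold in $Z$:
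$$\Psi_i(uv)=\Psi_i(v)^{\tau_u}+\Psi_i(u),\tag{A}$$
$$\mathbf D^\omega=\mathbf D,\qquad \Psi_i(u)^\omega=\Psi_i(u^{-1}),\tag{B}$$
$$\mathbf D^{\tau_u}-\mathbf D=\Psi_1(u)-\Psi_2(u),\tag{C}$$
$$\mathbf D+\mathbf D^\rho+\mathbf D^{\rho^2}=0,\tag{D}$$
$$B(1/m,n,u)^{E_{12}(w)}=\gamma\beta\alpha=-\alpha\beta\gamma+(\alpha\circ\beta)\gamma-\beta(\alpha\circ\gamma)+(\gamma\circ\beta)\alpha,\tag{E}$$
$$B(1/m,n,u)^{E_{21}(w)}=\alpha\gamma\beta=-\alpha\beta\gamma+\alpha(\beta\circ\gamma),\tag{F}$$
$$B(1/m,n,u)^{\tau_v}=B(v/m,vn,vu)-B(v/m,vn,v).\tag{G}$$
In (E), $\alpha,\beta,\gamma$ are the column differences of the octahedron $\mathcal O$ of (e). In (F), they are those of the octahedron $\mathcal O'$ of (f).

Identity (D) is a case of (1). The others follow by applying the matrix to each letter and multiplying out. In (E) and (F), substitute
$$\alpha=(x_2-\infty)-(x_1-\infty),\quad \beta=(y_2-\underline0)-(y_1-\underline0),\quad\gamma=(z_2-\underline1)-(z_1-\underline1)$$
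in the term $-\alpha\beta\gamma$. This gives
$$-\alpha\beta\gamma=-\sum_{j,k,l=1}^2(-1)^{j+k+l}B(x_j,y_k,z_l).$$
Four terms vanish, because $y_1=0$ in (E) and $x_1=\infty$ in (F). The other four correspond to the four signed symbols on the right of (e) and (f) respectively.

On passing to $\mathcal{RP}(A)$ and using $(*)$, identities (A)–(G) become exactly relations (a)–(g). Let $Q$ be the $R$-module defined by the presentation. We have obtained an $R$-linear map
$$\pi:Q\to\mathcal{RP}(A),$$
which is surjective by Lemma 2 and (2).

### Step 3. The inverse map

We construct an additive map $\Phi:Z\to Q$ such that
$$\Phi(c^g)=\langle g\rangle\Phi(c)\tag{3}$$
for all $c\in Z$ and $g\in G$. We define it on each summand of Lemma 2.

**On $H$.** Put $\Phi(B(x,y,z))=[x,y,z]$ on the basis. The formula also holds if $x=\infty$, $y=0$ or $z=1$, when both sides vanish.

**On $K$.** Put $\Phi(C(x,y;z))=\Delta(x,y,z)D$ on the basis. Interchanging two points multiplies $\Delta$ by $\langle-1\rangle$, so by (b) the right side is symmetric in all three points. By (1), the one cycle of each triangle that was omitted from the basis maps to $-2\Delta D$, which is $\Delta D$ by (d). So the formula holds for every $C(x,y;z)$. Since $\Delta(x^g,y^g,z^g)=\langle g\rangle\Delta(x,y,z)$, equation (3) holds on $K$.

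**On $S$.** First define $\Phi$ on $S_{\infty0}$ by
$$\Phi\Big(\sum_u n_u(\infty\circ\underline0)\underline u\Big)=\sum_u n_u\psi_1(u).$$
On this subgroup, (3) holds for $g=\tau_v$ by (a), because $\sum n_u=0$. It holds for $g=\omega$ by (b). These matrices generate the stabiliser of the edge $\{\infty,0\}$, which consists of the classes of diagonal and antidiagonal matrices. Since $G$ is transitive on edges, the rule $\Phi(c^g)=\langle g\rangle\Phi(c)$, for $c\in S_{\infty0}$, defines $\Phi$ unambiguously on every $S_{xy}$. By construction, (3) holds on $S$.

We now have $\Phi(\mathbf D)=D$ and $\Phi(\Psi_1(u))=\psi_1(u)-\psi_1(1)=\psi_1(u)$. By (C), the cycle $\Psi_2(u)$ lies in $S\oplus K$, and by (c) its image is $\psi_2(u)$. So (3) on $S\oplus K$, together with $(*)$, gives
$$\Phi\big((\alpha\circ\beta)\gamma\big)=\psi_1(\mathcal O),\qquad \Phi\big(\alpha(\beta\circ\gamma)\big)=\psi_2(\mathcal O)\tag{4}$$
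for every octahedron $\mathcal O$ with column differences $\alpha,\beta,\gamma$.

**Equation (3) on all of $Z$.** The elements $g$ for which (3) holds for every $c\in Z$ form a subgroup $\Gamma$ of $G$. To show that $g\in\Gamma$, it remains only to test the cycles $c=B(1/m,n,u)$.

Apply $\Phi$ to (E), (F) and (G). By (4), their right sides become the right sides of (e), (f) and (g). These three relations therefore say precisely that $\Gamma$ contains $E_{12}(w)$ and $E_{21}(w)$ for $w\in W$, and $\tau_v$ for $v\in A^\times$. Since $W$ generates $A$ additively, $\Gamma$ contains all elementary matrices.

Elementary row operations reduce any invertible matrix over the local ring $A$ to some $\tau_v$. Indeed, its second column contains a unit. So we can make the upper entry of that column a unit, then the lower entry $1$, and then the upper entry $0$. The upper left entry is now a unit, and we use it to clear the lower left entry. Hence $\Gamma=G$.

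Thus $\Phi$ induces an $R$-linear map $\overline\Phi:\mathcal{RP}(A)\to Q$. The composite $\overline\Phi\pi$ fixes every generator of $Q$, so the surjection $\pi$ is injective. This proves Theorem 1. ∎

## 4. A shorter presentation

The proof allows other generators of $G$. We choose ones that permute $\infty,0,1$. For a point $t=a/b$, write $1/t=b/a$ and $1-t=(b-a)/b$.

**Theorem 3.** *In Theorem 1, relations (e) and (f) may be replaced by the following, for all $(x,y,z)\in T_\infty\times T_0\times T_1$, where $\mathcal B=\begin{pmatrix}\infty&0&1\\x&y&z\end{pmatrix}$:*

**(e′)** $[x,y,z]+\langle-1\rangle[1/y,\,1/x,\,1/z]=\psi_1(\mathcal B)$.

**(f′)** $[x,y,z]+\langle-1\rangle[1-x,\,1-z,\,1-y]=\psi_2(\mathcal B)$.

*Proof.* Let $\sigma=\begin{pmatrix}-1&0\\1&1\end{pmatrix}$. It has determinant $-1$ and acts by $t\mapsto1-t$. If $\alpha,\beta,\gamma$ are the column differences of $\mathcal B$, then
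$$\begin{aligned}
B(x,y,z)+B(1/y,1/x,1/z)^\omega&=\alpha\beta\gamma+\beta\alpha\gamma=(\alpha\circ\beta)\gamma,\\
B(x,y,z)+B(1-x,1-z,1-y)^\sigma&=\alpha\beta\gamma+\alpha\gamma\beta=\alpha(\beta\circ\gamma).
\end{aligned}$$
By $(*)$, relations (e′) and (f′) hold in $\mathcal{RP}(A)$.

The construction of $\Phi$ and the proof of (4) did not use (e) or (f), so they apply to the new presentation. Both substitutions above permute $T_\infty\times T_0\times T_1$. Applying $\Phi$ to the two identities and using (e′) and (f′) therefore shows that $\omega,\sigma\in\Gamma$. As before, (g) gives $\tau_v\in\Gamma$. Finally,
$$E_{21}(1)=\tau_{-1}\sigma,\qquad E_{21}(v)=\tau_v^{-1}E_{21}(1)\tau_v,\qquad E_{12}(v)=\omega E_{21}(v)\omega .$$
The units generate $A$ additively, since $m=(1+m)-1$ for $m\in M$. So $\Gamma=G$, and we conclude as before. ∎

**Corollary 4.** *There is an isomorphism*
$$\mathcal P(A)\cong\mathbb Z/3\ \oplus\ A^\times/(A^\times)^2\ \oplus\ \mathcal H(A).$$
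*Here $\mathcal H(A)$ is the abelian group generated by the symbols $[x,y,z]$, with the same convention on zero symbols, subject to the relations*
$$[x,y,z]=-[1/y,1/x,1/z]=-[1-x,1-z,1-y]=[vx,vy,vz]-[vx,vy,v]\qquad(v\in A^\times).$$

*Proof.* Since $\mathcal P(A)=\mathcal{RP}(A)\otimes_R\mathbb Z$, we set every $\langle u\rangle$ equal to $1$ in Theorem 3. Relations (a)–(d) then say that $3D=0$ and that $\psi_1=\psi_2$ is a homomorphism $\psi$ that kills squares.

Fix rows representing $a$ and $b$, and put $f(t)=\psi\big(d(t,a)/d(t,b)\big)$. Then $\psi_i(x,y;a,b)=f(x)-f(y)$, so the alternating sums $\psi_i(\mathcal B)$ vanish. The presentation therefore separates into the three stated summands. ∎

The first two summands appear in [2, Proposition 4.1 and Corollary 4.9] as the left term of a right exact sequence. Corollary 4 shows that they map split injectively into $\mathcal P(A)$. This splitting can also be deduced from the presentation in [2], although it is not stated there.

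## References

[1] R. Cuitun Coronado and K. Hutchinson, *Bloch groups of rings*, arXiv:2201.04996.

[2] K. Hutchinson, *Bloch groups of local rings with residue field $\mathbb F_2$*, arXiv:2611.16635.

[3] K. Hutchinson, *Bloch groups of local rings with residue field $\mathbb F_3$*, arXiv:2611.39774.

[4] J. Miller and J. C. H. Wilson, *Higher order representation stability and ordered configuration spaces of manifolds*, arXiv:1611.01920.
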